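# A short proof of the Coward–Lackenby theorem on unknotting genus one knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coward and Lackenby proved that a knot of genus one and unknotting number one has exactly one unknotting crossing change, except for the figure-eight knot, which has two. We give a shorter proof. An unknotting circle is recorded by one homology class on a Seifert surface. In general this class is unique because a free product has trivial centre. For the trefoil and the figure-eight knot it is a unit in a quadratic ring, and the count follows from the list of units.

## 1. Introduction

A *crossing circle* for a knot $K\subset S^3$ is the boundary $C$ of a disc whose interior meets $K$ transversely in two points of opposite sign. A *crossing change* is $\pm1$ surgery on $C$. Two crossing changes are *equivalent* if their coefficients agree and an ambient isotopy fixing $K$ takes one circle to the other. By isotopy extension, the second condition says that the circles are isotopic in $S^3-K$. We call $C$ an *unknotting circle* if a crossing change on it unknots $K$.

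**Theorem (Coward–Lackenby [1]).** *Let $K$ have genus one and unknotting number one. Up to equivalence, $K$ has exactly one unknotting crossing change, unless it is the figure-eight knot, which has exactly two.*

### Previous work

Scharlemann–Thompson [12] and Kobayashi [6] showed that these knots are the doubled knots. The only proof of the theorem that I know is the original one. It starts from result (A) below and sets up a correspondence between Hopf plumbings and "clean alternating directed product discs". It proves that the plumbed surface is unique, using work of Lyon [8] and Whitten [14], and then classifies the discs.

Its authors identify the fibred case as the difficult one. There they use the classification of genus one fibred knots, and analyse the action of the monodromy on the arc complex and its dual tree. Ishihara and Rathbun [5] use the same machinery for a related problem.

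### What is new

The new contribution is the proof. We record an unknotting circle by a closed curve on a Seifert surface, and compare two such curves by two short algebraic arguments, Steps 2 and 3 of Section 4. These replace the correspondence between plumbings and discs, the classification of product discs, and the whole arc complex analysis. The classification of genus one fibred knots is not needed. We also prove the required uniqueness of Seifert surfaces directly, by one argument for twist knots and satellites. No result proved in [1] is assumed.

Several ideas are borrowed. The use of the companion torus, and of the isotopy around a fibration, follows [1]. Lemma 2 is a product decomposition in the sense of Gabai [3]. Lemma 3 is due to Lyon and Whitten, and our proof of it uses ideas from [7] and [11]. Misev [9] studied Hopf bands in positive plumbings through the Seifert quadratic form and the monodromy. Related Fibonacci curves on the figure-eight surface appear in [2].

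### Results used

We use two results, whose counterparts are also inputs to [1].

**(A)** (Scharlemann–Thompson [12, Proposition 3.1].) *If $C$ is an unknotting circle for a nontrivial knot $K$, then some minimal genus Seifert surface for $K$ is obtained by plumbing a Hopf band onto another surface, and $C$ is isotopic in $S^3-K$ to a small circle around that band.*

This concerns one circle at a time. It does not compare different circles.

**(B)** *The Whitehead link exterior is hyperbolic* [13, Chapter 3], *and the torus (JSJ) decomposition of a knot exterior is unique up to isotopy* [4].

Everything else is textbook material [4, 10]. In particular, an incompressible annulus in a solid torus is boundary-parallel. So is an incompressible annulus in $T^2\times I$ with both ends on the same torus.

## 2. The curve attached to an unknotting circle

Fix a knot $K$ as in the theorem and orient it. This orients all its Seifert surfaces. For a curve $c$ on such a surface, $c^+$ denotes its positive push-off.

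### The model

In cylindrical coordinates let $V=\{(r-3)^2+z^2\le4\}$. Take the flat annuli
$$\{z=0,\ 1\le r\le2\}\qquad\text{and}\qquad\{z=0,\ 4\le r\le5\}.$$
Join them by a narrow band with one full twist, whose core lies on the ray $\theta=z=0$. The result is a pair of pants $P$. Its boundary component inside $V$ is the usual Whitehead pattern, and the twist forms the clasp.

The other two components of $\partial P$ cut $\partial V$ into an upper and a lower annulus. If $A$ is either of these, then $P\cup A$ is an annulus with a Hopf band plumbed along a spanning arc. Conversely, every such plumbing is an embedded copy of this model: push the Hopf band close to the arc and thicken the annulus. We allow the embedding to reverse orientation.

Let $C$ be an unknotting circle. Since $K$ is a knot of genus one, the other surface in (A) is an annulus and the plumbing arc spans it. So we may regard $V$ as embedded in $S^3$, with $K$ as the pattern and $C$ encircling the band.

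For exactly one of the two choices of $A$, the positive normal of $P\cup A$ points out of $V$ along $A$. **We always make this choice**, and put $S=P\cup A$. Let $b$ be the core of $A$. Let $\Delta$ be the half of the meridian disc $V\cap\{\theta=0\}$ on the same side of $z=0$ as $A$. Then $a=\partial\Delta$ is the core of the Hopf band, and $a,b$ is a basis of $H_1(S)$.

### Recovering the circle

In a once-punctured torus, a nonseparating simple closed curve $c$ is determined up to isotopy by $\pm[c]\in H_1(S)$. Up to isotopy there is a unique essential arc disjoint from $c$. Let $C(S,c)$ be the boundary of a thin disc that meets $S$ transversely in this arc and contains the arc in its interior. Its isotopy class in $S^3-K$ depends only on $S$ and $\pm[c]$. The cocore of the band misses $b$, so
$$C=C(S,b).\tag{1}$$

### The Seifert form

Put $\varepsilon=\operatorname{lk}(a^+,a)=\pm1$. Since $b^+$ lies outside $V$, it misses $\Delta$, so $\operatorname{lk}(b^+,a)=0$. As $a$ and $b$ cross once, $\operatorname{lk}(a^+,b)=\pm1$. After orienting $b$ suitably, the Seifert matrix is therefore
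$$\Theta=\varepsilon\begin{pmatrix}1&1\\0&m\end{pmatrix},\qquad \operatorname{lk}(b^+,b)=\varepsilon m.\tag{2}$$
The Alexander polynomial is $m(1-t)^2+t$, so $m$ depends only on $K$.

If $V$ is unknotted, then $m\ne0$. Otherwise the two curves $\partial A$ would bound disjoint discs outside $V$, capping off $P$ to a disc bounded by $K$.

**Lemma 1.** *Only one of the two crossing changes on $C$ unknots $K$.*

*Proof.* One crossing change untwists the band. The other gives it a second full twist, producing a knot with Alexander polynomial $2m(1-t)^2+t$. This knot is nontrivial if $m\neq0$.

If $m=0$, then $V$ is knotted. The new pattern does not lie in a ball in $V$, because re-embedding $V$ with a twist changes $m$, and hence changes the polynomial. So the new knot is a satellite of a nontrivial knot, and is nontrivial. ∎

It therefore suffices to count unknotting circles up to isotopy.

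## 3. The Seifert surface and its exterior

Let $W$ be either $S^3$ or a slight enlargement of the solid torus $V$. Let $M$ and $Z$ be the exteriors in $W$ of $S$ and $b$ respectively. The boundary of $M$ contains two copies $S^+,S^-$ of $S$, joined by the annulus $K\times I$.

**Lemma 2.** *There is a properly embedded disc $D\subset M$ that meets $K\times I$ in two vertical arcs, such that cutting $M$ along $D$ gives $Z$. This cuts $S^+$ and $S^-$ into parallel annuli in $\partial Z$, the first with core $b^+$.*

*Proof.* Rule the band by short segments perpendicular to its core, turning steadily through $2\pi$. Exactly two of them are parallel to the $z$-axis. Thus $\Delta\cap S$ consists of $\partial\Delta$ and two short spurs, which run from the core of the band to its two opposite edges.

Let $D=\Delta\cap M$, which is $\Delta$ slit along the spurs. Its boundary changes sides of $S$ exactly at the tips of the spurs. One of the two resulting arcs runs along $A$ on the inside of $V$, so it lies in $S^-$. The other lies in $S^+$. It runs within the band from one edge to the other, so it cuts $S^+$ into an annulus with core $b^+$.

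Cutting $M$ along $D$ gives the exterior of $S\cup\Delta$. This is $Z$, because $S\cup\Delta$ collapses to $b$: collapse the band into $\Delta$, keeping its ends, and then collapse $\Delta$ from its free edge. Finally, $b^+$ is a longitude of $b$. Its complement in the torus $\partial N(b)$ is an annulus, so $S^-$ is cut into a parallel annulus. ∎

Write $b$ also for the class of $b^+$. If $x$ is a simple loop in $S^+$ crossing $D$ once, then van Kampen's theorem gives
$$\pi_1M=\pi_1Z*\langle x\rangle,\qquad \pi_1S^+=\langle b\rangle*\langle x\rangle.\tag{3}$$
There is a similar description for $S^-$.

Now consider the following condition.

$(*)$ Either $W$ is the enlargement of $V$, or $W=S^3$ and $V$ is unknotted.

Under $(*)$, the manifold $Z$ is $T^2\times I$ or a solid torus. So $\pi_1Z$ is free abelian. The element $b$ is nonzero in it, since $m\ne0$ in the second case. Hence (3) shows that
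$$H_1(S^+)\to H_1(M)\quad\text{and}\quad H_1(S^-)\to H_1(M)\quad\text{are injective.}\tag{4}$$

**Lemma 3.** *Under $(*)$, every genus one Seifert surface $F\subset\operatorname{int}W$ for $K$ is carried to $S$ by an isotopy of $W$ preserving $K$.*

*Proof.* We work in the exterior of $K$ in $W$, which is irreducible. Genus one Seifert surfaces are incompressible, since $K$ is nontrivial.

*The disjoint case.* Suppose $F\cap S=\emptyset$. Then $F\subset M$, and we may take $\partial F$ to be the core of $K\times I$. So $F\cap D$ consists of one arc and some circles. Remove the circles by innermost disc isotopies.

Cutting $F$ along the arc gives a surface in $Z$ with Euler characteristic zero and two boundary curves, both parallel to $b^+$. As $b\neq0$ in $\pi_1Z$, this surface is an incompressible annulus. It is therefore parallel to one of the two annuli into which its boundary cuts $\partial N(b)$. Regluing along $D$ shows that $F$ is parallel to $S^+$ or $S^-$.

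*The general case.* Isotope $F$ so that $\partial F\cap\partial S=\emptyset$ and $F$ meets $S$ transversely in as few circles as possible. Suppose there is at least one circle. By the innermost disc argument, no circle bounds a disc in $F$ or in $S$.

The circles cut $F$ into pieces lying in $M$. We claim that some piece $Q$ is an annulus that either contains $\partial F$ or meets $S$ from the same side at both ends.

If some circle is boundary-parallel in $F$, take the piece containing $\partial F$. Otherwise the circles are parallel and nonseparating in $F$, and all pieces but one are annuli. A loop in $F$ crossing each circle once has linking number zero with $K$, so it crosses $S$ equally often in each direction. It therefore reverses direction in at least two pieces, and one of these is an annulus. This proves the claim.

By (4), the two ends of $Q$ are homologous in $S$, where we read $\partial S$ for $\partial F$. They are disjoint, homotopically nontrivial curves in a once-punctured torus, so they cobound an annulus $R\subset S$. Put
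$$S_1=(S-R)\cup Q.$$
The orientation of $S-R$ extends over $Q$, since otherwise $Q\cup R$ would be a Klein bottle in $S^3$. So $S_1$ is a genus one Seifert surface.

Push $S_1$ slightly off itself, moving $S-R$ to the side from which $Q$ meets $S$. The result misses $S$, so it is isotopic to $S$ by the disjoint case. It meets $F$ only in copies of those circles that lie outside the closed annulus $R$. This contradicts minimality. Hence $F\cap S=\emptyset$, and the disjoint case applies. ∎

## 4. Proof of the theorem

Let $C$ and $C'$ be unknotting circles, with data $V,S,b$ and $V',S',b'$ as in Section 2.

### Step 1. We may assume that $S'=S$

If one of $V,V'$ is unknotted, choose the notation so that $V$ is, and take $W=S^3$ for both sets of data.

Otherwise, let $W,W'$ be the enlargements of $V,V'$. The exterior of $K$ in $W$ is the Whitehead link exterior, and $\partial W$ is incompressible on both sides. By (B), this exterior is the piece adjacent to $K$ in the torus decomposition of the knot exterior. The same holds for $W'$. So after an isotopy of the primed data preserving $K$, we have $W'=W$.

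In either case $(*)$ holds for $V$. By Lemma 3, a further isotopy of the primed data gives $S'=S$. The positive sides agree, because both surfaces are oriented by $K$. By (1), it remains to compare $b$ and $b'$ in $H_1(S)$.

### Step 2. If $b$ does not generate $\pi_1Z$, then $b'=\pm b$

Let $G$ be the quotient of $\pi_1M$ by the normal closure of $b'$, regarded as a curve in $S^+$. Let $Z'$ be the exterior of $b'$ in $W$. Formula (3) does not require $(*)$, so it applies to the primed data and gives
$$G=\bigl(\pi_1Z'/\langle\!\langle b'\rangle\!\rangle\bigr)*\mathbb Z.$$
The first factor is nontrivial, because by (3) its abelianisation is
$$H_1(Z')/\langle b'\rangle\;\cong\;H_1(M)/H_1(S^+)\;\cong\;H_1(Z)/\langle b\rangle\;\neq\;0.$$
Thus $G$ is a nontrivial free product, and so has trivial centre.

On the other hand, $G$ is generated by the images of $\pi_1Z$ and $\pi_1S^+$, and both images contain $b$. The first is abelian by $(*)$. The second is cyclic, because $b'$ belongs to a free basis of the rank two free group $\pi_1S^+$. So $b$ is central in $G$, and hence trivial in $G$.

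Abelianising, $b$ is a multiple of $b'$ in $H_1(M)$, and therefore in $H_1(S)$ by (4). Since $b$ is primitive, $b'=\pm b$. By (1), $C'$ is isotopic to $C$.

### Step 3. The case where $b$ generates $\pi_1Z$

Now $Z$ is a solid torus, so $W=S^3$, $V$ is unknotted and $m=\pm1$. Thus $S$ is a plumbing of two Hopf bands. It is the standard fibre surface of a trefoil if $m=1$, and of the figure-eight knot if $m=-1$.

Let $h$ be the monodromy. Flowing once around the fibration is an ambient isotopy that fixes $K$ and carries $C(S,c)$ to $C(S,h(c))$. So the isotopy class of $C'=C(S,b')$ depends only on the orbit of $b'$ under the maps $\pm h_*^k$. With a suitable direction of flow,
$$h_*=\Theta^{-1}\Theta^{T}=\begin{pmatrix}1-m&-1\\ m&1\end{pmatrix}.$$

Identify $H_1(S)$ with the ring $\mathbb Z[\omega]$, where $\omega^2=\omega-m$, by $pa+qb\mapsto p+q\omega$. Then $h_*$ is multiplication by $1-m+m\omega$. By (2), the self-linking number of $pa+qb$ is
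$$\varepsilon(p^2+pq+mq^2),$$
which is $\varepsilon$ times the norm of $p+q\omega$. By (2) for the primed data, $b'$ has self-linking number $\pm m=\pm1$. **So $b'$ is a unit.** The units of these two rings are classical.

- If $m=1$, take $\omega=e^{i\pi/3}$. The units are the six powers of $\omega$, and $h_*$ is multiplication by $\omega$. There is one orbit, so $C'$ is isotopic to $C$.

- If $m=-1$, take $\omega=(1+\sqrt5)/2$. The units are $\pm\omega^k$ for $k\in\mathbb Z$, and $h_*$ is multiplication by $2-\omega=\omega^{-2}$. There are two orbits, those of $1$ and $\omega$. So $C'$ is isotopic to $C(S,a)$ or $C(S,b)$.

### Step 4. The count

If $K$ is not the figure-eight knot, Steps 2 and 3 show that any two unknotting circles are isotopic. By Lemma 1, there is exactly one unknotting crossing change up to equivalence.

If $K$ is the figure-eight knot, fix $C$ to be the circle from its standard description, with $V$ unknotted and $m=-1$. Step 1 moves only the primed data. So Step 3 shows that every unknotting circle is isotopic to one of the two fixed circles $C(S,a)$ and $C(S,b)$. By Lemma 1, there are at most two unknotting crossing changes up to equivalence.

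The figure-eight knot is amphichiral, and reflection changes the sign of a surgery coefficient. So it has unknotting crossing changes with both coefficients. These are inequivalent, and there are exactly two. ∎

The explicit form of the theorem [1, Theorem 1.2] follows at once. Undoing the clasp unknots a doubled knot, so this is its only unknotting crossing change, unless it is the figure-eight knot. For that knot, the two crossing changes undo its two clasps, which have opposite handedness.

## References

1. A. Coward and M. Lackenby, *Unknotting genus one knots*, Comment. Math. Helv. 86 (2011), 383–399; arXiv:0809.4142.
2. S. Dey, V. King, C. T. Shaw, B. Tosun and B. Trace, *Unknotted curves on genus-one Seifert surfaces of Whitehead doubles*, Pacific J. Math. 330 (2024), no. 1.
3. D. Gabai, *Detecting fibred links in $S^3$*, Comment. Math. Helv. 61 (1986), 519–555.
4. A. Hatcher, *Notes on Basic 3-Manifold Topology*, lecture notes.
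5. K. Ishihara and M. Rathbun, *Complete classification of generalized crossing changes between GOF-knots*, arXiv:1705.06418.
6. T. Kobayashi, *Minimal genus Seifert surfaces for unknotting number 1 knots*, Kobe J. Math. 6 (1989), 53–62.
7. T. Kobayashi, *Uniqueness of minimal genus Seifert surfaces for links*, Topology Appl. 33 (1989), 265–279.
8. H. Lyon, *Simple knots with unique spanning surfaces*, Topology 13 (1974), 275–279.
9. F. Misev, *Hopf bands in arborescent Hopf plumbings*, arXiv:1601.01933.
10. D. Rolfsen, *Knots and Links*, Publish or Perish, 1976.
11. M. Scharlemann and A. Thompson, *Finding disjoint Seifert surfaces*, Bull. London Math. Soc. 20 (1988), 61–64.
12. M. Scharlemann and A. Thompson, *Link genus and the Conway moves*, Comment. Math. Helv. 64 (1989), 527–535.
13. W. Thurston, *The Geometry and Topology of Three-Manifolds*, Princeton lecture notes.
14. W. Whitten, *Isotopy types of knot spanning surfaces*, Topology 12 (1973), 373–380.
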